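\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exponential wings of the dipolar-broadened $I=\frac12$ NMR spectra of solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At high temperature and high field, the NMR line of dipolar-coupled spins $I=1/2$ on a rigid lattice may be written as an infinite continued fraction. Jensen obtained a good description of CaF$_2$ by assuming that its numerators grow as the square of their index. This growth law is proved here, in the geometric mean, for the full secular dipole Hamiltonian of any crystal in any field direction. It follows that the integrated intensity in the wings of the line lies between two exponentials, and that the free-induction decay is singular at a finite imaginary time. An explicit bound is also given for the error made by terminating or extrapolating the fraction. The proof controls the cancellations between the long-range couplings and does not require their sum to converge absolutely. It determines the exponent of the growth law, but not its coefficient.
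\end{abstract}

\maketitle

\section{Introduction}

The free-induction-decay (fid) curve of the fluorine nuclei in CaF$_2$ is known with great precision from the experiments of Engelsberg and Lowe \cite{Engel} and of Meier {\it et al.}~\cite{Meier}. Recently Gr\"a\ss er {\it et al.}~\cite{GEU} have reproduced the measured decay by means of a continued fraction closed by a local self-energy. The normalized line shape $d\mu(\varepsilon)$ of such a system always has an expansion
\begin{equation}
\int\frac{d\mu(\varepsilon')}{\varepsilon-\varepsilon'}
=\cfrac{1}{\varepsilon-\cfrac{b_1^2}{\varepsilon-\cfrac{b_2^2}{\varepsilon-\cdots}}}\;,
\label{cf}
\end{equation}
but only the first few coefficients $b_p$ can be calculated. Any theory of this kind must make an assumption about the rest.

The first four coefficients follow from the moments $M_2$ to $M_8$ of the line \cite{VV,Knak}. Jensen \cite{Jensen} built the leading terms of these moments into a branched continued fraction, which reduces to (\ref{cf}) with $b_p^2=\alpha_pM_2$ when each spin has many neighbors. He tried a linear and a quadratic continuation of the $\alpha_p$ and adopted
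\begin{equation}
\alpha_p=1+0.327\,(p-1)^2\quad;\quad p\geq5\,,
\label{jensen}
\end{equation}
with the constant adjusted to experiment. The two choices describe the center of the line almost equally well, but the first gives Gaussian wings and the second exponential ones. Exponential wings, and the associated singularity at imaginary time, were advocated by Zobov and coworkers on the basis of self-consistent field theory, expansions about infinite dimension, and experiment \cite{LMZ,Zobov}. Parker {\it et al.}~\cite{Parker} later proposed $b_p\propto p$ as a general hypothesis for nonintegrable systems. Classical, hybrid and mean-field simulations now describe the measured fid curves accurately \cite{Elsayed,Starkov,GHU}, but they are approximations and do not decide this question.

The rigorous results concern other Hamiltonians. Exponential upper bounds on the wings are known for short-range couplings \cite{ADH,Parker}, and for long-range couplings after an average over disorder \cite{Ho}. Lower bounds go back to Bouch \cite{Bouch}, who counted the ways of growing a hierarchical tree in a specially chosen model on the square lattice. Cao \cite{Cao} applied these trees to the moments of the transverse Ising model, where all terms are positive. Shiraishi and Tasaki \cite{ST} obtained a lower bound corresponding to linear growth of the $b_p$ for nearest-neighbor $XY$ and $XYZ$ models in two or more dimensions. Scandi and Alhambra \cite{SA} have constructed long-range chains whose complex-time evolution is singular. The dipolar crystal presents two further difficulties. The sum of the absolute values of the couplings diverges, so the usual upper bounds fail. Also, all spins in a cluster are coupled to each other, so a tree cannot be isolated, and different trees contribute with different signs.

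In the present work both difficulties are overcome. We prove that, for every crystal and every field direction, there is a constant $c>0$ such that for all $n\geq1$
\begin{equation}
c^n\,n!\;\leq\;b_1b_2\cdots b_n\;\leq\;M_{2n}^{1/2}\;\leq\;(2\kappa)^n\,n!
\quad;\quad b_n\leq2\kappa n\,.
\label{main}
\end{equation}
Here $\kappa=3\sqrt5\,(g\mu_N)^2/r_0^3$, and $r_0$ is the smallest distance between two spins. The upper bounds rest on an estimate of a magnetostatic energy. For the lower bound we join clusters of spins repeatedly, and show that their separation can always be chosen so that the cancellations cost only a power of the number of spins. The consequences are then considered for CaF$_2$ and $^{13}$C diamond.

\section{Equations of motion}

We consider identical nuclei with $I=1/2$ in a rigid periodic structure with $\nu$ spins per primitive cell, and put $\hbar=1$. In the rotating frame the secular Hamiltonian is \cite{Abra,Jensen}
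\begin{equation}
{\cal H}=\sum_{i<j}D_{ij}V_{ij}\quad;\quad
D_{ij}=\frac{3(1-3\cos^2\theta_{ij})}{4R_{ij}^3}\,(g\mu_N)^2\,,
\end{equation}
where $R_{ij}$ and $\theta_{ij}$ are the length of the vector joining the two sites and its angle with the field, $D_{ii}=0$, and
\begin{equation}
V_{ij}=\tfrac13\big(\sigma_i^z\sigma_j^z-s_i^+s_j^--s_i^-s_j^+\big)
=\tfrac16\sum_{\xi=x,y,z}\lambda_\xi\,\sigma_i^\xi\sigma_j^\xi\,.
\end{equation}
The $\sigma^\xi$ are Pauli matrices, $s^\pm=(\sigma^x\pm i\sigma^y)/2$, and $(\lambda_x,\lambda_y,\lambda_z)=(-1,-1,2)$.

For a sample of $N$ spins we use the scalar product $(O|O')=2^{-N}{\rm Tr}\,O^\dagger O'$ and the corresponding norm. The map ${\cal L}O=[{\cal H},O]$ is then Hermitian. The operator $S^+=\sum_is_i^+$ has $\|S^+\|^2=N/2$, and with $\psi=S^+/\|S^+\|$ the high-temperature line shape, its moments, and the fid curve are defined by
\begin{equation}
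\int f(\varepsilon)\,d\mu=(\psi|f({\cal L})\psi)\,,\quad
M_n=\int\varepsilon^nd\mu\,,\quad
F(t)=\int e^{i\varepsilon t}d\mu\,.
\end{equation}
The infinite crystal is approached through samples in which the fraction of sites within any fixed distance of the surface tends to zero. The existence of this limit is shown below, and (\ref{main}) refers to it. From the theory of orthogonal polynomials \cite{Akh} we need the relation
\begin{equation}
\beta_n^2\equiv(b_1b_2\cdots b_n)^2=\min_P\int P(\varepsilon)^2d\mu\,,
\label{min}
\end{equation}
where $P$ runs over the real polynomials of degree $n$ with leading coefficient 1. The choice $P=\varepsilon^n$ gives the middle inequality in (\ref{main}).

\subsection{Upper bound}

An operator is said to have support $Y$, and size $w=|Y|$, if it is a linear combination of products containing exactly one Pauli matrix for each site of the set $Y$. Operators with different supports are orthogonal. The commutator of such a product with $\sigma_i^\xi\sigma_j^\xi$ vanishes if neither site is in $Y$. If just one is in $Y$, a nonzero commutator adds the other to the support. If both are in $Y$, the commutator is nonzero only when exactly one of the two sites carries $\sigma^\xi$, and that site is then removed. Hence ${\cal L}={\cal L}_++{\cal L}_-$, where ${\cal L}_\pm$ changes the size by $\pm1$ and ${\cal L}_-={\cal L}_+^\dagger$. In particular, the odd moments vanish.

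For an operator $O_Y$ with support $Y$,
\begin{equation}
{\cal L}_+O_Y=\frac13\sum_{j\notin Y}\sum_\xi\lambda_\xi\,\sigma_j^\xi
\sum_{i\in Y}D_{ji}\,T_i^\xi O_Y\quad;\quad
T_i^\xi O=\tfrac12[\sigma_i^\xi,O]\,.
\end{equation}
The $T_i^\xi$ act on the three Pauli matrices of site $i$ as the components of a spin 1, so that $\sum_\xi\lambda_\xi^2(T_i^\xi)^2=2+3(T_i^z)^2\leq5$. Let $O=\sum_{|Y|=w}O_Y$, and let $\delta_w$ be the largest operator norm of a block $(D_{ji})_{j\notin Y,\,i\in Y}$ with $|Y|=w$. A given support of size $w+1$ arises from $w+1$ pairs $(Y,j)$. The Cauchy--Schwarz inequality therefore gives
\begin{align}
\|{\cal L}_+O\|^2&\leq\frac{w+1}{9}\sum_Y\sum_\xi\lambda_\xi^2
\sum_{j\notin Y}\Big\|\sum_{i\in Y}D_{ji}T_i^\xi O_Y\Big\|^2\nonumber\\
&\leq\frac{w+1}{9}\,\delta_w^2\sum_Y\sum_{i\in Y}\sum_\xi
\lambda_\xi^2\|T_i^\xi O_Y\|^2
\leq\frac59\,w(w+1)\,\delta_w^2\,\|O\|^2.
\label{plus}
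\end{align}
This holds for arbitrary real couplings, as does the elementary estimate
\begin{equation}
\delta_w^2\leq w\max_i\sum_jD_{ij}^2\,.
\label{hs}
\end{equation}

For the dipole coupling, $\delta_w$ has a bound independent of $w$. To see this we use a device of Onsager and Griffiths \cite{Ons}. Given real numbers $v_i$, surround each site by a sphere of diameter $r_0$ and volume $\Omega=\pi r_0^3/6$, uniformly magnetized along $z$ with total moment $v_i$. The spheres do not overlap and therefore interact as point dipoles. Their magnetostatic energy, including the self-energies, is
\begin{equation}
{\cal E}=\frac12\sum_{i\neq j}v_iv_j\frac{1-3\cos^2\theta_{ij}}{R_{ij}^3}
+\frac{2\pi}{3\Omega}\sum_iv_i^2
=2\pi\int\frac{d^3k}{(2\pi)^3}\,\frac{k_z^2}{k^2}\,|\widehat{\cal M}({\bf k})|^2,
\end{equation}
where $\widehat{\cal M}$ is the Fourier transform of the magnetization. Since $0\leq k_z^2/k^2\leq1$, Parseval's relation gives $0\leq{\cal E}\leq(2\pi/\Omega)\sum_iv_i^2$. The eigenvalues of the matrix $D$ thus lie between $-6E_0$ and $12E_0$, where $E_0=(g\mu_N)^2/r_0^3$. The blocks defining $\delta_w$ contain no diagonal elements, so they are also blocks of $D-3E_0$, and $\delta_w\leq9E_0$. Equation (\ref{plus}) now reads
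\begin{equation}
\|{\cal L}_+O\|\leq\kappa\sqrt{w(w+1)}\,\|O\|\quad;\quad\kappa=3\sqrt5\,E_0\,.
\label{step}
\end{equation}
The same bound applies to ${\cal L}_-$ acting on size $w+1$. As $\sqrt{w(w+1)}+\sqrt{w(w-1)}\leq2w$, any operator containing only sizes up to $w$ satisfies
\begin{equation}
\|{\cal L}O\|\leq2\kappa w\,\|O\|\,.
\label{lin}
\end{equation}

A sharper bound on the moments is obtained by following each size separately. Let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{w,w+1}=\kappa\sqrt{w(w+1)}$, $w\geq1$. By (\ref{step}) and induction in $n$, the part of ${\cal L}^n\psi$ of size $w$ has norm at most $(J^n)_{w1}$. The functions $\phi_w=\sqrt w\tan^{w-1}(\kappa\tau)/\cos^2(\kappa\tau)$ satisfy $d\phi/d\tau=J\phi$ with $\phi_w(0)=\delta_{w1}$ \cite{Parker}, so $(J^n)_{11}$ is the $n$th derivative of $\phi_1$ at zero. Hence
\begin{equation}
\int\cosh(\varepsilon\tau)\,d\mu=\sum_n\frac{M_{2n}\tau^{2n}}{(2n)!}
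\leq\frac1{\cos^2\kappa\tau}\quad;\quad0\leq\tau<\frac{\pi}{2\kappa}\,.
\label{cosh}
\end{equation}

We can now pass to the infinite crystal. Suppose that the couplings with $R_{ij}>\rho$ are discarded. By (\ref{plus}) and (\ref{hs}), applied to the retained and the discarded couplings separately, the resulting change of a given moment tends to zero as $\rho\to\infty$, uniformly in the sample, because $\sum_jR_{ij}^{-6}$ converges. For fixed $\rho$, the $i$th term in $M_n=(2/N)\sum_i(s_i^+|{\cal L}^nS^+)$ depends only on the sites within a distance $n\rho$ of $i$, so the moment tends to an average over one primitive cell. Every moment of the full problem therefore has a limit which is independent of the shape of the sample. By (\ref{cosh}) the limiting moments determine a unique $\mu$, to which the line shapes of the samples converge.

Equation (\ref{cosh}) remains true in the limit, and so does $M_{2n}^{1/2}\leq(2\kappa)^nn!$, which follows by repeated use of (\ref{lin}). If $P$ has degree $n-1$, then $P({\cal L})\psi$ contains only sizes up to $n$, so that $\int\varepsilon^2P^2d\mu\leq(2\kappa n)^2\int P^2d\mu$. Choosing the minimizing $P$ in (\ref{min}), we get
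\begin{equation}
\beta_n\leq2\kappa n\,\beta_{n-1}\,.
\label{ratio}
\end{equation}
This proves the upper bounds in (\ref{main}).

\subsection{Lower bound}

Let $X$ be a cluster of $m=n+1$ sites, $m$ odd, and let $W$ be a product of one factor $s_i^+$ or $s_i^-$ for each site of $X$. We call the number of factors $s^+$ minus the number of factors $s^-$ the charge of a product, and take $W$ to have charge 1. Let $C(X)$ be the coefficient of $W$ when ${\cal L}^nS^+$ is expanded in the orthogonal products of $s^+$, $s^-$ and $\sigma^z$. Lower powers of ${\cal L}$ do not reach size $n+1$. The coefficient of $W$ in $P({\cal L})S^+$ is therefore $C(X)$ for every polynomial admitted in (\ref{min}). The sample contains asymptotically $N/\nu$ lattice translates of $X$, all with the same coefficient, and $\|W\|^2=2^{-m}$. It follows that
\begin{equation}
\beta_n^2\geq2^{-n}\,C(X)^2/\nu\,.
\label{top}
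\end{equation}
We must find clusters for which $a(X)=|C(X)|/n!$ is no smaller than exponential in $n$.

Only ${\cal L}_+^n$ contributes to $C(X)$. Thus $C(X)$ is a sum over histories, each consisting of a starting site in $X$ and a sequence of $n$ bonds, every one of which attaches a new site $j$ of $X$ to a site $i$ already reached. The steps are
\begin{equation}
[V_{ij},s_i^\pm]=\pm\tfrac13\big(2s_i^\pm\sigma_j^z+\sigma_i^zs_j^\pm\big)\,,\qquad
[V_{ij},\sigma_i^z]=\tfrac23\big(s_i^+s_j^--s_i^-s_j^+\big)\,,
\label{rules}
\end{equation}
and they conserve the charge. The bonds of a history form a spanning tree ${\cal T}$ of $X$, so
\begin{equation}
C(X)=\sum_{\cal T}c_{\cal T}\prod_{(ij)\in{\cal T}}D_{ij}\,,
\label{trees}
\end{equation}
with real coefficients $c_{\cal T}$ which do not depend on the positions of the sites. For $W=s_0^-s_1^+s_2^+$, for example,
\begin{equation}
C=\tfrac23\big(D_{01}D_{12}+D_{02}D_{12}-2D_{01}D_{02}\big)\,.
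\label{three}
\end{equation}
This vanishes when the three couplings are equal, so the cancellations can be complete even when all couplings have the same sign.

We choose a lattice vector ${\bf e}$ which is not at the magic angle to the field. This is always possible, since a three-dimensional lattice is not contained in a cone. All clusters will lie on one row of equivalent sites spaced by ${\bf e}$, which we label by integers $x$. The couplings on the row are $D_{\bf e}|x-x'|^{-3}$ with $D_{\bf e}\neq0$. Since (\ref{trees}) is homogeneous, we may put $D_{\bf e}=1$ for the moment.

Suppose that $X$ lies in the interval $0\leq x\leq\ell$, where $\ell$ is an integer. We form a new cluster $X'$ of $2m+1$ sites from two translated copies $A$ and $B$ of $X$ and one additional site $o$. We assign to it the product $W'=W_AW_Bs_o^-$, which again has charge 1. Two arrangements will be considered, with an integer $R>\ell$:
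\begin{equation}
\begin{array}{llll}
(1)\quad&A=X\,,&o=R\,,\quad&B=X+2R\,;\\
(2)\quad&A=X+R\,,\quad&o=0\,,&B=X+2R\,.
\end{array}
\label{arr}
\end{equation}
A bond is called external if it joins two different parts among $A$, $B$ and $o$. Every spanning tree has at least two external bonds. If it has exactly two, they are of the types $(oA,oB)$, $(oA,AB)$ or $(oB,AB)$, and the remaining bonds form spanning trees of $A$ and of $B$.

Let $U$ be the sum of all terms of type $(oA,oB)$ in $C(X')$, with the two external couplings replaced by 1. The corresponding sums for the other two types are equal to each other by symmetry, and are denoted by $U'$. Neither $U$ nor $U'$ depends on $R$ or on the arrangement. We shall calculate $U$ exactly and eliminate $U'$. We write $S_A^\pm=\sum_{i\in A}s_i^\pm$ and $Z_A=\sum_{i\in A}\sigma_i^z$, and similarly for $B$.

Consider first the histories in $U$ which start at $o$ and proceed to $A$. Summed over its end point, the first bond turns $s_o^+$ into $\frac13(2s_o^+Z_A+\sigma_o^zS_A^+)$. The charge within $A$ does not change afterwards, so only the second term can lead to $W_A$. The $n$ internal bonds of $A$ then produce $W_A$ from $S_A^+$ with the coefficient $C(X)$. The bond $oB$ turns $\sigma_o^z$ into $-\frac23s_o^-S_B^+$, apart from a term with $s_o^+$ which does not contribute. It is followed by the $n$ internal bonds of $B$, which give another factor $C(X)$. These last $n+1$ bonds act on other spins than the $n$ internal bonds of $A$, so all $\binom{2n+1}{n}$ ways of interleaving the two sequences give the same result. The contribution is $-\frac29\binom{2n+1}{n}C(X)^2$.

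Consider next the histories which start in $A$. When the bond $oA$ is added, the operator $O$ built so far lies within $A$ and has charge 1. The sum over the end points of this bond may be extended to all of $A$, since the sites not yet reached give zero. It yields
\begin{equation}
\tfrac13\big(\sigma_o^z[Z_A,O]-s_o^+[S_A^-,O]-s_o^-[S_A^+,O]\big)\,.
\end{equation}
The last two terms have charge 0 and 2 within $A$ and cannot lead to $W_A$. The first equals $\frac23\sigma_o^zO$. The growth within $A$ is therefore undisturbed, whenever this bond is added. The bond $oB$ and the internal bonds of $B$ must follow it, and act as before. There are now $\binom{2n+2}{n}$ ways of interleaving these $n+2$ bonds with the internal bonds of $A$, and the contribution is $-\frac49\binom{2n+2}{n}C(X)^2$.

The remaining histories are obtained by interchanging $A$ and $B$. Altogether,
\begin{equation}
U=-\frac49\left[\binom{2n+1}{n}+2\binom{2n+2}{n}\right]C(X)^2\,,
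\label{U}
\end{equation}
which for $n=0$ gives the coefficient $-4/3$ in (\ref{three}). Both terms have the same sign, and
\begin{equation}
\frac{|U|}{(2m)!}=\frac49\left[\frac1{2m^2}+\frac2{m(m+1)}\right]a(X)^2
\geq\frac{2\,a(X)^2}{3m^2}\,.
\label{Ubound}
\end{equation}

The limit $K$ of $R^6C(X')$ as $R\to\infty$ is determined by the trees with two external bonds. A bond of length close to $2R$ carries an extra factor $1/8$, so for the two arrangements (\ref{arr})
\begin{equation}
K_1=U+\tfrac14U'\,,\qquad K_2=\tfrac18U+\tfrac98U'\,.
\end{equation}
Since $9K_1-2K_2=\frac{35}4U$, at least one arrangement has
\begin{equation}
|K|\geq\tfrac{35}{44}|U|\geq\tfrac34|U|\,,
\label{K}
\end{equation}
and we choose that one.

We cannot simply take $R$ so large that the other trees are negligible. Their coefficients may exceed $K$ by a factor exponential in $m$, and an exponentially large $R$ at every step would destroy the bound. We show instead that they cannot cancel the leading term at all moderate values of $R$.

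Put $u=1/R$. Each of the $m^2+2m$ external pairs is at a distance $qR+y$, with $q=1$ or 2 and $|y|\leq\ell$, and has the coupling $(u/q)^3(1+yu/q)^{-3}$. A tree contains each external pair at most once and contains at least two of them. Bringing (\ref{trees}) to a common denominator, we find exactly
\begin{equation}
C(X')=u^6\,\frac{\Phi(u)}{Q(u)}\quad;\quad
Q(u)=\prod_{\text{ext.\ pairs}}(1+yu/q)^3\,,
\label{rational}
\end{equation}
where $\Phi$ is a real polynomial of degree at most $3(m^2+2m)$, with $\Phi(0)=K$.

Let $d\geq3(m^2+2m)$ be an integer, assume $\ell\geq8d$, and put $u_0=1/(d\ell)$ and $h=u_0/(8d^2)$. Markov's inequality \cite{Markov} states that a polynomial of degree at most $d$, whose largest absolute value on $[0,u_0]$ is $\Phi_{\max}$, satisfies $|\Phi'|\leq2d^2\Phi_{\max}/u_0$ on that interval. Consequently
\begin{equation}
|\Phi(u)|\geq\tfrac12\Phi_{\max}\geq\tfrac12|K|
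\label{half}
\end{equation}
at all points of $[0,u_0]$ within a distance $2h$ of the maximum. These points include an interval of length $2h$, whose upper half is an interval of length $h$ inside $[h,u_0]$. The numbers $1/R$ with integer $R\geq d\ell$ decrease from $u_0$ towards zero in steps smaller than $u_0^2$, and $u_0^2\leq h$ because $\ell\geq8d$. One of them must fall in this upper half. There is thus an integer $R$ with
\begin{equation}
d\ell\leq R\leq8d^3\ell
\label{R}
\end{equation}
for which (\ref{half}) holds. For this $R$ we also have $0<Q\leq(1+1/d)^d<3$. Combining (\ref{Ubound}) and (\ref{K})--(\ref{half}), we obtain
\begin{equation}
a(X')\geq\frac{a(X)^2}{12\,m^2R^6}\,,
\label{double}
\end{equation}
and $X'$ lies in the interval $0\leq x\leq2R+\ell$. All trees are included in this inequality.

We now iterate, starting from a single site $X_0$ with $W=s^+$ and $a(X_0)=1$. The cluster $X_k$ has $m_k=2^{k+1}-1$ sites, so $n_k=2^{k+1}-2$. We take
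\begin{equation}
d_k=2^{2k+4}\,,\qquad\ell_k=2^{3k^2+14k+7}\,.
\end{equation}
These satisfy $d_k\geq3(m_k^2+2m_k)$ and $\ell_k\geq8d_k$. Equation (\ref{R}) gives $R\leq2^{3k^2+20k+22}$, and hence $2R+\ell_k\leq\ell_{k+1}$, as required for the next step. With $z_k=-\log_2a(X_k)$, Eq.~(\ref{double}) becomes
\begin{equation}
z_{k+1}\leq2z_k+18k^2+122k+138\quad;\quad z_0=0\,.
\end{equation}
By induction, $z_k\leq157\,n_k-18k^2-158k\leq157\,n_k$. Restoring $D_{\bf e}$ and using (\ref{top}), we have for $n=n_k$, $k\geq1$,
\begin{equation}
\beta_n\geq c_0^n\,n!\quad;\quad c_0=2^{-158}|D_{\bf e}|/\nu\,.
\label{sub}
\end{equation}

For any $n\geq1$ there is an $n_k$ with $n\leq n_k\leq2n$. By (\ref{ratio}) the sequence $\beta_n/[(2\kappa)^nn!]$ does not increase, so its $n$th term is at least $(c_0/2\kappa)^{n_k}\geq(c_0/2\kappa)^{2n}$. This is the first inequality in (\ref{main}), with $c=c_0^2/(2\kappa)$, and the proof of (\ref{main}) is complete.

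\subsection{The line shape}

Equation (\ref{main}) shows that the geometric mean of $b_p^2/p^2$ over $p\leq n$ stays between $c^2$ and $4\kappa^2$. If $b_p^2$ follows a power law, its exponent must be 2, and a linear continuation of the numerators is excluded. The numbers $\ln(2\kappa p/b_p)$ are nonnegative, and their mean is at most $\ln(2\kappa/c)$. For any $0<\eta<1$ and any $n$, the fraction of indices $p\leq n$ with $b_p<2\eta\kappa p$ is therefore at most $\ln(2\kappa/c)/\ln(1/\eta)$. In this sense all but an arbitrarily small fraction of the individual coefficients are of order $p$.

Since $(2n)!\leq4^n(n!)^2$, we have $M_{2n}/(2n)!\geq(c/2)^{2n}$. Together with (\ref{cosh}), this confines the radius of convergence $\tau_0$ of the moment series of $F(t)$ to
\begin{equation}
\frac{\pi}{2\kappa}\leq\tau_0\leq\frac2c\,.
\label{tau}
\end{equation}
The fid curve is analytic in the strip $|{\rm Im}\,t|<\tau_0$. It is singular at $t=\pm i\tau_0$ by Pringsheim's theorem, because the series for $F(i\tau)$ has nonnegative coefficients.

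Next we consider the wings. The region $\varepsilon^{2n}>M_{2n}/2$ contributes at least half of $M_{2n}$. By the Cauchy--Schwarz inequality its weight is at least $M_{2n}^2/(4M_{4n})$, which by (\ref{main}) is at least $\frac14(c/4\kappa)^{4n}$. Since $n!\geq(n/3)^n$, this region lies within $|\varepsilon|>cn/5$. Taking for $n$ the smallest integer not below $5E/c$, and using (\ref{cosh}) for the upper bound, we get for all $E>0$ and $0<\tau<\pi/2\kappa$
\begin{equation}
\frac14\Big(\frac{c}{4\kappa}\Big)^{4+20E/c}\leq\int_{|\varepsilon|>E}d\mu
\leq\frac{2\,e^{-\tau E}}{\cos^2\kappa\tau}\,.
\label{wings}
\end{equation}
Both sides are simple exponentials in $E$.

Finally, let $\widetilde F(t)$ be the fid curve obtained from (\ref{cf}) when $b_1,\dots,b_n$ are exact and the later coefficients are replaced by any numbers $0\leq\tilde b_p\leq2\kappa p$. This covers truncation, the square-root termination $\tilde b_p=b_n$, and the continuation $\tilde b_p^2=\alpha_pM_2$ with (\ref{jensen}). The moments are polynomials with positive coefficients in the numerators of the fraction. They are therefore bounded by those of the tridiagonal matrix $J_{w,w+1}=2\kappa w$, for which $\phi_w=\tan^{w-1}(2\kappa\tau)/\cos(2\kappa\tau)$. As in the derivation of (\ref{cosh}), $\widetilde F(i\tau)\leq1/\cos(2\kappa\tau)$, and the same holds for $F$.

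Both functions are thus analytic and bounded by 2 in the strip $|{\rm Im}\,t|<\pi/6\kappa$, which $\tanh(3\kappa t/2)$ maps onto the unit disc. Their moments agree up to order $2n+1$, so their difference has a zero of order at least $2n+2$ at the origin. The Schwarz lemma gives, for all real $t$,
\begin{equation}
|F(t)-\widetilde F(t)|\leq4\tanh^{2n+2}(3\kappa t/2)\,.
\label{error}
\end{equation}
Every such scheme converges geometrically in $n$ to the exact fid curve at each fixed time, including the times $t>\tau_0$ at which the moment series diverges.

\section{Comparison with experiments}

\subsection{Calcium fluoride}

The fluorine nuclei form a simple cubic lattice with $r_0=2.72325$~\AA\ and have the gyromagnetic ratio $25166.2$ rad\,s$^{-1}$Oe$^{-1}$ \cite{Engel,Jensen}. This gives $E_0/g\mu_N=1.314$~Oe and $\kappa/g\mu_N=8.82$~Oe. According to (\ref{tau}), $\tau_0$ is finite and larger than $7.0~\mu$s for every direction of the field.

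The first coefficients follow from $b_1^2=M_2$, $\beta_2^2=M_4-M_2^2$, $\beta_3^2=M_6-M_4^2/M_2$, and $\beta_4^2=M_8-M_4^2-(M_6-M_2M_4)^2/\beta_2^2$. Table~\ref{table1} gives the values obtained from the published moments. The ratios $b_p/p$ change little between $p=3$ and $p=4$, and they are 12 to 24 times smaller than the upper bound.

If $b_p$ approached a straight line smoothly, $\tau_0$ would be $\pi/2$ divided by its slope \cite{Parker}. The slope $(0.327M_2)^{1/2}$, which Jensen adjusted to the measurements of Engelsberg and Lowe, then gives the last column of the table. These values are empirical estimates. They exceed the rigorous lower limit by factors of about 4 to 10.

\begin{table}[h]
\caption{The ratios $b_p/(pM_2^{1/2})$ in CaF$_2$, from the exact moments of Ref.~\cite{Knak} as tabulated in Ref.~\cite{Jensen}, together with their upper bound and the estimate of $\tau_0$ implied by Eq.~(\ref{jensen}).}
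\label{table1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$p=2$&$p=3$&$p=4$&$2\kappa/M_2^{1/2}$&$\tau_0$ ($\mu$s)\\
\hline
$[100]$&0.53&0.42&0.41&4.9&30\\
$[110]$&0.57&0.45&0.43&8.0&49\\
$[111]$&0.59&0.48&0.49&11.8&73\\
\end{tabular}
\end{ruledtabular}
\end{table}

The measured fid curves are well represented by Abragam's function $e^{-a^2t^2/2}\sin(bt)/bt$ \cite{Abra}. This function is entire, so (\ref{tau}) shows that no choice of its parameters makes it exact. By (\ref{wings}), it underestimates the intensity in the far wings by a factor which grows without limit. The same is true of any Gaussian line shape corrected by a polynomial.

\subsection{$^{13}$C diamond}

In diamond $\nu=2$ and $r_0=1.5444$~\AA, and the gyromagnetic ratio of $^{13}$C is $6726.1$ rad\,s$^{-1}$Oe$^{-1}$ \cite{Jensen}. Hence $\kappa/g\mu_N=12.9$~Oe and $\tau_0>18~\mu$s. The doublet observed by Lefmann {\it et al.}~\cite{Lef} with the field along $[111]$ has been interpreted in terms of strongly coupled pairs in a Gaussian random field. Such a model describes the splitting, but it has Gaussian wings and must fail at large detuning. Equation (\ref{wings}) holds however strongly the nearest neighbors dominate, since the lower bound requires only one row of equivalent sites.

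The result also survives incomplete isotopic enrichment. Let each site be occupied independently with probability $f>0$, and average the absorption over the configurations before normalizing it. The upper bounds hold in every configuration, and the averaged moments converge as before. A translate of $X_k$ is fully occupied with probability $f^{n_k+1}$, and its coefficient $C(X_k)$ is then independent of all other sites. The normalization is reduced by the factor $f$. Equation (\ref{sub}) therefore holds with $c_0$ replaced by $f^{1/2}c_0$, and the wings are exponential at every concentration, including the natural one.

\section{Discussion and conclusion}

The quadratic growth of the numerators in the continued fraction for the dipolar NMR line has been derived from the Hamiltonian, in the form of the two-sided bounds (\ref{main}). They hold at every order, for any crystal structure and field direction, with all the long-range couplings and flip-flop terms included. The flip-flop terms are essential. Without them the fid curve of a Bravais lattice is $\prod_j\cos(2D_{ij}t/3)$, which is entire, so the growth law is not inherited from the soluble problem with which Jensen's derivation begins.

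The use of the largest operators in a nested commutator, and of hierarchical trees with factorially many histories, is taken from Bouch \cite{Bouch} and from Shiraishi and Tasaki \cite{ST}. The new elements are the exact recursion (\ref{U}), which rests on the conservation of the total $z$ component, and the treatment of all competing trees through the polynomial in (\ref{rational}). They make it unnecessary to have either positive terms or a cluster with only one spanning tree. In the upper bound, the decomposition by size resembles that of Lucas \cite{Lucas}. Its combination with the magnetostatic estimate replaces the divergent sum $\sum_j|D_{ij}|$ by the finite width of the spectrum of $D$, with no average over disorder. The step from analyticity in a strip to an error bound such as (\ref{error}) is familiar, and has been used for local Hamiltonians by Wild and Alhambra \cite{Wild}.

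The proof applies unchanged to a single row of equally spaced spins not at the magic angle, which is the usual idealization of fluorapatite. For chains with couplings of finite range the time evolution is entire \cite{Araki}, and the growth of the $b_p$ is reduced by a logarithm \cite{Parker}. The $R^{-3}$ tail removes this logarithm. Scandi and Alhambra \cite{SA} asked whether complex-time singularities in long-range chains have physical consequences. In the dipolar chain the singularity occurs in the fid curve itself and determines the form of the wings.

Several questions remain open. We have not shown that $b_p/p$ has a limit, and the value 0.327 in (\ref{jensen}) remains empirical. The constant $c$ obtained here is far too small to be of numerical use. Equation (\ref{wings}) concerns the integrated intensity rather than the intensity at each frequency. With only four known coefficients, (\ref{error}) does not compete with the existing calculations of the center of the line. A realistic lower bound on the growth rate would presumably require a sum over compact three-dimensional clusters, in place of the single sparse cluster used at each order here.

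\end{document}
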